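\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\NEb}{\overline{\operatorname{NE}}{}^{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\dblq}{{/\!/}}

\begin{document}

\title[Amalgamating extremal rays]{Amalgamating extremal rays of the cone of curves of $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10, 14E30}
\keywords{moduli space, nef cone, F-conjecture}

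\begin{abstract}
Alexeev has shown that nefness on $\M_{0,n}$ cannot be tested on the boundary strata of dimension one. We prove that it cannot be tested even on the strata of a fixed codimension. In every characteristic, including zero, there is a constant $c$ such that for all large $n$ some divisor on $\M_{0,n}$ is ample on every stratum of codimension $c$ and is not nef. The proof glues extremal rays of cones of curves along a common cross-ratio. We deduce that on $\M_g$, in characteristic other than two, there are divisors which are not nef but are ample on all strata of dimension up to $\log_2 g-O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces $\M_{g,n}$ are stratified by topological type, and each closed stratum is built from smaller moduli spaces. It is therefore natural to seek an inductive description of their nef cones. The F-conjecture of Faber and Fulton \cite{GKM} proposed the simplest one: a divisor should be nef as soon as it is nef on the one-dimensional strata, the F-curves. This proposal guided much of the work on $\M_{0,n}$. For example, Arap, Gibney, Stankewicz and Swinarski \cite{AGSS} find extremal rays of the symmetric nef cone by exhibiting F-curves on which conformal blocks divisors vanish.

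We work over an algebraically closed field. Write $n_0$ for the least $n$ such that the F-conjecture fails for $\M_{0,n}$ over this field. Alexeev has recently proved that $n_0$ is finite, in characteristic zero \cite[Cor.~1.2]{Ale0} and in each positive characteristic \cite[Cor.~1.3]{Alep}. By work of Keel and McKernan \cite{KM} and of Fedorchuk and Mellit \cite{FM}, $n_0\ge 9$.

A counterexample on $\M_{0,n_0}$ gives one for every larger $n$ by attaching a fixed tail. The curves obtained in this way all lie in strata of dimension $n_0-3$. So one could still hope to repair the conjecture by testing on strata of some larger, bounded dimension. Our main result rules this out, and shows that one needs strata of almost full dimension.

\begin{letteredtheorem}\label{thmA}
Put $c=n_0-3$.
\begin{enumerate}
\item There are integers $n_0=m_0<m_1<m_2<\cdots$ with $m_{j+1}-m_j\le c$ such that the closed cone of curves of $\M_{0,m_j}$ is not generated by curves in the boundary.
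\item For every $n\ge n_0$ there is a divisor on $\M_{0,n}$ which is ample on every closed stratum of codimension $c$ and is not nef.
\end{enumerate}
\end{letteredtheorem}

For instance, in characteristic $7$ one has $n_0\le 17$ \cite{Alep}, so $c\le14$. There is also a consequence for symmetric divisors and for curves without marked points.

\begin{letteredtheorem}\label{thmB}
Let $g\ge 2^{n_0+1}$ and $d=\lfloor\log_2 (g+1)\rfloor-n_0$.
\begin{enumerate}
\item There is an $S_g$-invariant divisor on $\M_{0,g}$ which is ample on every closed stratum of dimension at most $d$ and is not nef.
\item If the characteristic is not $2$, there is a divisor on $\M_g$ which is ample on every closed stratum of dimension at most $d$ and is not nef.
\end{enumerate}
\end{letteredtheorem}

To prove Theorem~\ref{thmA}, we study \emph{interior rays}: extremal rays of the cone of curves which do not come from the boundary. Proposition~\ref{amalgam} says that two interior rays which share four marked points, with nonconstant cross-ratio, are both projections of a third. The third ray need not have more marked points, since the two configurations may fold onto each other. We prevent folding by repeatedly attaching a ray on which two cross-ratios have different positive degrees. Each step then raises the largest cross-ratio degree, and so must add a point. Most of the work is in showing that such a ray exists (Proposition~\ref{nonuniform}).

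We now compare these results with earlier work. Keel and McKernan \cite{KM} settled the case $n\le7$ by showing that the extremal rays come from the boundary. Castravet and Tevelev \cite{CT} studied rigid curves meeting the interior as candidates for further extremal rays. Theorem~\ref{thmA}(1) says that the inductive step of Keel and McKernan fails for a set of $n$ with bounded gaps. Describing curves by lists of rational functions, and comparing them by forgetting points, is also the starting point of \cite{Ale0}. The passage to symmetric divisors follows an idea of Fedorchuk and Mellit \cite{FM}, who realize every F-nef divisor as the restriction of a symmetric F-nef divisor to a stratum. The passage to $\M_g$ uses the bridge theorem of Gibney, Keel and Morrison \cite{GKM}.

Two limitations should be stated. We use Alexeev's theorems as an input, only through the finiteness of $n_0$, and we do not improve his bounds on $n_0$. We also do not know whether Theorem~\ref{thmA} holds with $c=1$.

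\textit{Outline of the paper:} Section~\ref{background} fixes notation and collects elementary facts about extremal rays. In Section~\ref{sec:amalgam} we amalgamate rays, and in Section~\ref{sec:nonuniform} we construct a ray with two different cross-ratio degrees. Theorem~\ref{thmA} is proved in Section~\ref{sec:A}. The two parts of Theorem~\ref{thmB} are proved in Sections~\ref{sec:sym} and~\ref{sec:Mg}.

\section{Background: $\M_{0,n}$, cross-ratios, and cones of curves}\label{background}

\subsection{Forgetting points}
For a finite set $V$ with $|V|\ge4$, write $X_V=\M_{0,V}$, and let $\NE(V)\subset N_1(X_V)_\R$ be its closed cone of curves. The boundary divisors are $\Delta_S=\Delta_{V\setminus S}$ with $2\le |S|\le|V|-2$. They span $N^1(X_V)_\R$, and the F-curves span $N_1(X_V)_\R$ \cite{Keel}. The complement of the boundary is the \emph{interior}.

For $T\subset V$ with $|T|\ge 4$, let $\pi_T:X_V\to X_T$ be the forgetful map, and put $\gamma_T=\pi_{T*}\gamma$. The pullback of a boundary divisor by $\pi_T$ is a sum of boundary divisors. For a quadruple $Q=\{a,b,a',b'\}$ we have $X_Q\cong\Pro^1$, and we define the \emph{cross-ratio degree}
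\begin{equation}\label{keel}
d_Q(\gamma)=\deg\gamma_Q=\sum_{a,b\in S,\ a',b'\notin S}\Delta_S\cdot\gamma .
\end{equation}
The product of all the maps $\pi_Q$ is a closed embedding \cite{GHP}, so $\sum_Q d_Q$ is the degree with respect to an ample class. Hence a class in $\NE(V)$ whose cross-ratio degrees all vanish is zero. Also, a sequence in $\NE(V)$ with bounded cross-ratio degrees has a convergent subsequence.

\subsection{Attaching tails}
Let $\phi:V\to W$ be a surjection with $|W|\ge4$. At each $w\in W$ with $|\phi^{-1}(w)|\ge2$, attach a fixed rational tail carrying the points of $\phi^{-1}(w)$. This gives an embedding $\iota_\phi:X_W\to X_V$. Its effect on numerical classes does not depend on the tails.

Let $\NEb(V)\subset\NE(V)$ be the sum of the cones $\iota_{\phi*}\NE(W)$ over all such $\phi$ which are not bijective; it is zero if $|V|=4$. Each $\iota_{\phi*}$ is injective, so $\NEb(V)$ is a finite sum of closed subcones of a closed cone containing no line. It is therefore closed. Boundary divisors are products of two smaller moduli spaces, and the cone of curves of such a product is the product of the cones. So $\NEb(V)$ is the closed cone generated by the curves in the boundary.

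\begin{lemma}\label{tails}
Let $\gamma\in\NE(W)$, and let $T\subset V$ with $|T|\ge4$. If $\phi$ is injective on $T$, then $(\iota_{\phi*}\gamma)_T=\gamma_{\phi(T)}$ under the identification of $T$ with $\phi(T)$. Otherwise $(\iota_{\phi*}\gamma)_T\in\NEb(T)$.
\end{lemma}

\begin{proof}
In the first case $\pi_T\iota_\phi=\pi_{\phi(T)}$. In the second case $\pi_T\iota_\phi$ is constant if $|\phi(T)|\le3$, and has image in the boundary if $|\phi(T)|\ge4$.
\end{proof}

\begin{definition}
Let $|V|\ge5$. A class $\rho\in\NE(V)$ \emph{spans an interior ray} if it spans an extremal ray and $\rho\notin\NEb(V)$. The ray is \emph{uniform} if all the nonzero numbers $d_Q(\rho)$ are equal.
\end{definition}

Every class in $\NE(V)$ is a finite sum of classes spanning extremal rays. So an interior ray exists if and only if $\NE(V)\ne\NEb(V)$. By induction, $n_0$ is the least number of points on which there is an interior ray.

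\begin{lemma}\label{rays}
\begin{enumerate}
\item Every class spanning an extremal ray of $\NE(V)$ has the form $\iota_{\phi*}\varepsilon$, with $\phi:V\to W$ surjective and $\varepsilon\in\NE(W)$, where either $|W|=4$ or $\varepsilon$ spans an interior ray.
\item An interior ray is a limit of rays spanned by irreducible curves meeting the interior. In particular, it and all its projections under forgetful maps are nonnegative on all boundary divisors.
\item If $\rho$ spans an interior ray of $\NE(V)$, then $\rho_{V\setminus u}\ne0$ for every $u\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An extremal class in $\NEb(V)$ is a sum of images of extremal classes on fewer points, so it is a multiple of one of them. Now use induction on $|V|$.

(2) The extreme points of the closed convex hull of a bounded set lie in the closure of that set. Apply this to the classes of irreducible curves, normalized to have degree one against an ample class. It shows that every extremal ray is a limit of rays of irreducible curves. If infinitely many of these curves lay in the boundary, the limit would lie in $\NEb(V)$.

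(3) Suppose that $\rho_{V\setminus u}=0$. We have $\pi_{V\setminus u}^*\Delta_S=\Delta_S+\Delta_{S\cup u}$. So by (2), $\rho$ vanishes on every boundary divisor other than the $\Delta_{\{u,v\}}$. By \eqref{keel}, the numbers $\Delta_{\{u,v\}}\cdot\rho$ are then all equal. Thus $\rho$ is a positive multiple of the class of a fiber of $\pi_{V\setminus u}$. The fiber over a boundary point lies in the boundary, which is a contradiction.
\end{proof}

\subsection{Configurations}
Let $C$ be a smooth connected projective curve with function field $K$. A \emph{configuration} over $C$ is a map $x:V\to\Pro^1(K)$ which takes at least four values. It need not be injective. Its image $W$ defines a morphism $C\to X_W$ meeting the interior. We write $[x]\in\NE(V)$ for the pushforward of $[C]$ under $C\to X_W\to X_V$. If $x$ is injective on $T$, then $[x]_T=[x|_T]$.

\begin{lemma}\label{height}
If $x_{a},x_{a'},x_{a''}$ are distinct, then for every quadruple $Q$,
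\[
d_Q([x])\le 4\max_{v\notin\{a,a',a''\}} d_{\{a,a',a'',v\}}([x]).
\]
\end{lemma}

\begin{proof}
Move $x_a,x_{a'},x_{a''}$ to $0,1,\infty$. Then $d_{\{a,a',a'',v\}}([x])$ is the degree of $x_v:C\to\Pro^1$. If $x$ is not injective on $Q$, then $d_Q([x])=0$. Otherwise $d_Q([x])$ is the degree of a cross-ratio. This is a quotient of two sections of $\bigotimes_{v\in Q}x_v^*\mathcal O(1)$, so its degree is at most $\sum_{v\in Q}\deg x_v$.
\end{proof}

\section{Amalgamation of interior rays}\label{sec:amalgam}

\begin{proposition}\label{amalgam}
Let $V$ and $G$ be finite sets whose intersection is a quadruple $Q$. Let $\gamma\in\NE(V)$ and $\rho\in\NE(G)$ span interior rays, with $d_Q(\gamma)=d_Q(\rho)>0$. Then there are a surjection $\phi:V\cup G\to W$, injective on $V$ and on $G$, and a class $\varepsilon$ spanning an interior ray of $\NE(W)$, such that
\[
\varepsilon_{\phi(V)}=\gamma\qquad\text{and}\qquad\varepsilon_{\phi(G)}=\rho .
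\]
\end{proposition}

\begin{proof}
We may assume that $d_Q(\gamma)=d_Q(\rho)=1$. By Lemma~\ref{rays}(2), there are injective configurations $y^m$ on $V$ and $z^m$ on $G$, over curves $C_m$ and $C_m'$, such that
\[
[y^m]/d_Q([y^m])\longrightarrow\gamma,\qquad [z^m]/d_Q([z^m])\longrightarrow\rho .
\]
Write $Q=\{a,a',a'',b\}$, and place $a,a',a''$ at $0,1,\infty$ in both configurations. The positions of $b$ are then finite maps $C_m\to\Pro^1$ and $C'_m\to\Pro^1$. Let $B_m$ be the normalization of a reduced component of $C_m\times_{\Pro^1}C_m'$. It is finite and surjective over both factors. The pullbacks of $y^m$ and $z^m$ to $B_m$ agree on $Q$, so together they form a configuration $x^m$ on $V\cup G$.

Put $\beta_m=[x^m]/d_Q([x^m])$. Then $(\beta_m)_V\to\gamma$ and $(\beta_m)_G\to\rho$. Each quadruple $\{a,a',a'',v\}$ lies in $V$ or in $G$. So Lemma~\ref{height} bounds all the cross-ratio degrees of the $\beta_m$. A subsequence therefore converges to a class $\beta\in\NE(V\cup G)$ with $\beta_V=\gamma$ and $\beta_G=\rho$.

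Write $\beta$ as a sum of extremal classes. Since $\gamma$ and $\rho$ are extremal, each summand $\beta'$ projects to a multiple of $\gamma$ and to a multiple of $\rho$. Both factors equal $d_Q(\beta')$. Choose a summand with $d_Q(\beta')>0$ and rescale it, so that $\beta'_V=\gamma$ and $\beta'_G=\rho$.

Write $\beta'=\iota_{\phi*}\varepsilon$ as in Lemma~\ref{rays}(1). Since $\gamma\notin\NEb(V)$ and $\rho\notin\NEb(G)$, Lemma~\ref{tails} shows that $\phi$ is injective on $V$ and on $G$, and that $\varepsilon$ has the required projections. In particular $|W|\ge5$, so $\varepsilon$ spans an interior ray.
\end{proof}

\section{An interior ray which is not uniform}\label{sec:nonuniform}

The goal of this section is the following result.

\begin{proposition}\label{nonuniform}
If there is a uniform interior ray on $n\ge9$ points, then there is an interior ray on $n+1$ points which is not uniform.
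\end{proposition}

\subsection{Five points with no constant cross-ratio}
Let $T=\{1,\dots,5\}$ and $\gamma\in N_1(X_T)_\R$. Put $d_i=d_{T\setminus i}(\gamma)$ and $\delta_{ij}=\Delta_{\{i,j\}}\cdot\gamma$. By \eqref{keel},
\[
d_3=\delta_{12}+\delta_{45},\quad d_4=\delta_{12}+\delta_{35},\quad d_5=\delta_{14}+\delta_{23},\quad
d_1=\delta_{23}+\delta_{45},\quad d_2=\delta_{14}+\delta_{35}.
\]
Therefore
\begin{equation}\label{five}
2\delta_{12}=d_3+d_4+d_5-d_1-d_2,
\end{equation}
and similarly for the other pairs.

Call a quadruple \emph{null} for a class if its cross-ratio degree is zero. Suppose that all $\delta_{ij}\ge0$ and all $d_i\in\{0,1\}$. By \eqref{five}, the number of $i$ with $d_i=1$ cannot be $1$, $2$ or $3$. Under these hypotheses, then,
\begin{equation}\label{rule}
\text{if two quadruples in a five-element set are null, all five are null.}
\end{equation}

\begin{lemma}\label{goodfive}
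Let $|V|=n\ge9$, and let $\rho\in\NE(V)$ span a uniform interior ray. Then some five-element subset of $V$ contains no null quadruple.
\end{lemma}

\begin{proof}
By Lemma~\ref{rays}(2), the rule \eqref{rule} applies to every five-element subset. For a triple $\tau$, let the \emph{block} $B(\tau)$ consist of $\tau$ and all $v$ for which $\tau\cup v$ is null. By \eqref{rule}, $B(\tau)$ does not change when one element of $\tau$ is replaced by an element of $B(\tau)\setminus\tau$. So every triple lies in exactly one block, and a quadruple is null if and only if it lies in a block.

Suppose that every five-element subset contains a null quadruple, and let $B$ be a block. If $V\setminus u\subset B$ for some $u$, then all cross-ratio degrees of $\rho_{V\setminus u}$ vanish, contrary to Lemma~\ref{rays}(3). So there are two distinct points $u,v\notin B$.

Join $a,b\in B$ by an edge if $\{a,b,u,v\}$ is null. A triple in $B$ together with $u$ or with $v$ is not null. Hence every triple in $B$ contains an edge, and by \eqref{rule} no two edges share a vertex. But a matching on five or more vertices leaves some triple without an edge. So $|B|\le4$.

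Let $\nu$ be the number of null quadruples. Each triple lies in at most one of them, so $4\nu\le\binom n3$. Each five-element set contains one, so $(n-4)\nu\ge\binom n5$. These two inequalities give $n\le8$, a contradiction.
\end{proof}

\subsection{A ruled threefold}
Let $|T|=5$ and $T^+=T\sqcup\{*\}$. Regard $X_{T^+}\to X_T$ as the universal curve. Over $\Delta_{\{i,j\}}$, the components carrying the two points $i,j$ sweep out $\Delta_{\{i,j,*\}}$. These ten divisors are disjoint. Blowing them down gives a morphism $X_{T^+}\to P$ to a $\Pro^1$-bundle over $X_T$, which is the universal curve for Hassett's weights $(\frac12,\dots,\frac12)$ \cite{Has}.

The marked points give sections $\sigma_i$ of $P$. Two sections $\sigma_i$ and $\sigma_j$ meet transversally over $\Delta_{\{i,j\}}$ and nowhere else, and $X_{T^+}$ is the blowup of $P$ along the ten curves $\sigma_i\cap\sigma_j$. The pullback of $\sigma_i$ to $X_{T^+}$ is thus
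\[
H_i=\Delta_{\{i,*\}}+\sum_{j\in T\setminus i}\Delta_{\{i,j,*\}} .
\]
Put $H=\sum_{i\in T}H_i$.

Let $\eta\in N_1(X_{T^+})_\R$ be nonnegative on all boundary divisors. Write $T=\{i,j,j',k,l\}$. By \eqref{keel}, $d_{\{*,i,k,l\}}(\eta)$ is the degree of $\eta$ on $\Delta_{\{i,*\}}+\Delta_{\{i,j,*\}}+\Delta_{\{i,j',*\}}+\Delta_{\{k,l\}}$. Therefore
\begin{equation}\label{Hbound}
d_{\{*,i,k,l\}}(\eta)\le H_i\cdot\eta+\Delta_{\{k,l\}}\cdot\eta_T .
\end{equation}

\subsection{Proof of Proposition~\ref{nonuniform}}
Let $\rho\in\NE(V)$ span a uniform interior ray, scaled so that its cross-ratio degrees are $0$ or $1$. Choose $T\subset V$ as in Lemma~\ref{goodfive}. By \eqref{five}, $\Delta_{\{i,j\}}\cdot\rho_T=\frac12$ for all pairs in $T$. Two sections of a ruled surface satisfy $\sigma_i^2+\sigma_j^2=2\sigma_i\cdot\sigma_j$. It follows that
\begin{equation}\label{half}
\sigma_j^*(\sigma_i)\cdot\rho_T=\tfrac12\qquad\text{for all $i,j\in T$, including $i=j$.}
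\end{equation}
Put $V^+=V\sqcup\{*\}$, and write $H$ also for the pullback of $H$ to $X_{V^+}$.

\medskip
\textit{Step 1. There is a class $\beta\in\NE(V^+)$ with $\beta_V=\rho$ and $H\cdot\beta\le\frac54$.}

Choose injective configurations $y^m$ on $V$, over curves $C_m$, and positive integers $e_m$ with $[y^m]/e_m\to\rho$. For instance, $e_m$ can be the degree of a fixed cross-ratio in $T$. Let $P_m\to C_m$ be the pullback of $P$. Let $f$ be its fiber class, and put $E=-K_{P_m/C_m}$. Then
\[
E^2=0,\qquad E\cdot f=2,\qquad E\cdot\sigma_i=\sigma_i^2,\qquad 2\sigma_i\equiv E+(\sigma_i^2)f ,
\]
and $\sigma_i^2/e_m\to\frac12$ by \eqref{half}.

Put $t=e_m/m$. The class $E+tf$ has positive square and positive degree on $f$. By Riemann--Roch, a multiple of it is an effective divisor $Z$. We have $E\cdot Z=t\,(f\cdot Z)$, and $E$ is positive on the vertical components of $Z$. So some horizontal component $\Gamma$, of degree $r_m$ over $C_m$, satisfies $E\cdot\Gamma\le t\,r_m$. For large $m$ we have $\sigma_i^2>t$, so $\Gamma$ is none of the five sections $\sigma_i$.

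The generic fiber of $P_m$ is the line which carries the points $y^m_v$. So over the normalization of $\Gamma$ we obtain a configuration $x^m$ on $V^+$, by placing $*$ at the tautological point. It is injective on $V$ and on $T^+$. Put $\beta_m=[x^m]/(r_me_m)$. Then $(\beta_m)_V\to\rho$, and
\[
H\cdot\beta_m=\frac{1}{r_me_m}\sum_{i\in T}\sigma_i\cdot\Gamma\le\sum_{i\in T}\frac{t+\sigma_i^2}{2e_m}\longrightarrow\frac54 .
\]
The class $(\beta_m)_{T^+}$ is nonnegative on all boundary divisors. Fix three points $i,k,l\in T$. The degree $d_{\{i,k,l,v\}}(\beta_m)$ is bounded for $v\in V$ by convergence, and for $v=*$ by \eqref{Hbound}. By Lemma~\ref{height}, a subsequence of the $\beta_m$ converges. Its limit is the required class $\beta$.

\medskip
\textit{Step 2. Let $\beta'$ span an extremal ray of $\NE(V^+)$, with $\beta'_V=s\rho$. Then $H\cdot\beta'\ge\frac52s$, unless $\beta'$ spans an interior ray which is not uniform.}

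Write $\beta'=\iota_{\phi*}\varepsilon$, with $\phi:V^+\to W$, as in Lemma~\ref{rays}(1).

Suppose first that $s=0$. By Lemma~\ref{tails}, $\phi(V)\ne W$, so $\phi(V)=W\setminus\phi(*)$. By Lemmas~\ref{tails} and \ref{rays}(3), $|W|=4$. So $\beta'$ is a positive multiple of the class of a curve contracted by $\pi_V$. This curve maps into a fiber of $P\to X_T$, and hence $H\cdot\beta'\ge0$.

Now suppose that $s>0$, and rescale so that $s=1$. By Lemma~\ref{tails}, $\phi$ is injective on $V$. If $\phi(*)=\phi(j)$ with $j\in T$, then the image of $\beta'$ in $P$ is $\sigma_{j*}\rho_T$. So $H\cdot\beta'=\frac52$ by \eqref{half}.

Two cases remain. Either $\phi(*)=\phi(v)$ with $v\in V\setminus T$, and then $\beta'_{T^+}$ is $\rho_{T\cup v}$ with $v$ renamed $*$. Or $\phi$ is bijective, and then $\beta'$ spans an interior ray, which we may assume to be uniform. In both cases $\eta=\beta'_{T^+}$ is nonnegative on all boundary divisors, and its cross-ratio degrees are $0$ or $1$.

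Fix $i\in T$. The quadruples $\{*,i,k,l\}\subset T^+$ cannot all be null, since \eqref{rule} would then give a null quadruple in $T$. Applying \eqref{Hbound} to one of degree $1$ gives $H_i\cdot\eta\ge1-\frac12$. Summing over $i$ gives $H\cdot\beta'\ge\frac52$.

\medskip
\textit{Step 3.} Write the class $\beta$ of Step 1 as a sum of extremal classes. Since $\rho$ is extremal, they project to multiples $s\rho$, where the numbers $s$ are nonnegative and add up to $1$. As $\frac54<\frac52$, Step 2 shows that one of them spans an interior ray which is not uniform. \qed

\section{Interior rays for large $n$}\label{sec:A}

\begin{definition}
A class $D\in N^1(X_V)_\R$ is \emph{$k$-nef} if $\iota_\phi^*D$ is nef for every surjection $\phi:V\to W$ with $4\le|W|\le k$.
\end{definition}

A closed stratum of dimension at most $k-3$ is a product of spaces $\M_{0,r}$ with $r\le k$. So a $k$-nef class is nef on all such strata. Suppose that it is not nef on $X_V$. After adding a small ample class, it is ample on these strata and still not nef. Both conditions are open, so they also hold for some rational class, and hence for some divisor. It therefore suffices, in Theorems~\ref{thmA}(2) and~\ref{thmB}, to find real classes which are nef on the stated strata but are not nef.

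\begin{proof}[Proof of Theorem~\ref{thmA}]
There is an interior ray on $n_0\ge9$ points. By Proposition~\ref{nonuniform}, there are a set $G$ with $|G|\le n_0+1$ and a class $\rho\in\NE(G)$ spanning an interior ray which is not uniform. Choose quadruples $Q,Q'\subset G$ with $d_Q(\rho)>0$ and
\[
\theta=d_{Q'}(\rho)/d_Q(\rho)>1 .
\]

We construct classes $\gamma_j\in\NE(V_j)$ spanning interior rays, starting from any such class with $|V_0|=n_0$. Given $\gamma_j$, let $\mu_j>0$ be its largest cross-ratio degree. Take a copy of $G$ which meets $V_j$ exactly in $Q$, where $Q$ is identified with a quadruple of degree $\mu_j$. Scale $\rho$ so that $d_Q(\rho)=\mu_j$. Proposition~\ref{amalgam} gives a set $V_{j+1}\supset V_j$ and a class $\gamma_{j+1}$ spanning an interior ray, with
\[
(\gamma_{j+1})_{V_j}=\gamma_j,\qquad |V_{j+1}|\le|V_j|+|G|-4\le|V_j|+c .
\]
The image of $Q'$ in $V_{j+1}$ is a quadruple of degree $\theta\mu_j>\mu_j$. So it is not contained in $V_j$, and $|V_{j+1}|>|V_j|$. This proves (1), with $m_j=|V_j|$.

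For (2), let $m_j$ be the largest term of the sequence with $m_j\le n$. Then $m_j>n-c$. The class $\gamma_j$ lies outside the closed convex cone $\NEb(V_j)$. So there is a class $D$ on $X_{V_j}$ which is nonnegative on this cone and negative on $\gamma_j$. Regard $V_j$ as a subset of $\{1,\dots,n\}$, and pull $D$ back to $\M_{0,n}$. The pullback is not nef, because the forgetful map is surjective. A map from $\{1,\dots,n\}$ onto a set with at most $n-c$ elements is not injective on $V_j$. So by Lemma~\ref{tails} the pullback is $(n-c)$-nef. In particular it is nef on the strata of dimension $n-c-3$, which are those of codimension $c$.
\end{proof}

\section{Symmetric divisors and Hassett's spaces}\label{sec:sym}

In this section we lift $k$-nef classes to symmetric $k$-nef classes. For $k=4$, the existence of such lifts is due to Fedorchuk and Mellit \cite{FM}.

Let $f$ be a real function on the subsets of $V$ with $f(\emptyset)=0$ and $f(S)=f(V\setminus S)$. Put
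\[
D_f=\sum_{v\in V}f(\{v\})\,\psi_v-\sum f(S)\,\Delta_S ,
\]
where each boundary divisor occurs once. Every class has this form. A class invariant under a group of permutations has this form with $f$ invariant, by averaging. On the F-curve with parts $N_1,\dots,N_4$, the degree of $D_f$ is
\[
\sum_{i=1}^4f(N_i)-\sum_{i=2}^4f(N_1\cup N_i).
\]
It follows that $\iota_\phi^*D_f=D_{f\circ\phi^{-1}}$.

\begin{lemma}\label{correct}
Let $q:X_V\to Y$ be a morphism to a projective variety, let $A$ be ample on $Y$, and let $D\in N^1(X_V)_\R$. Suppose that for each surjection $\phi:V\to W$ with $4\le|W|\le k$, either $\iota_\phi^*D$ is nef or $q\iota_\phi$ is injective on the interior of $X_W$. Then $D+t\,q^*A$ is $k$-nef for $t\gg0$.
\end{lemma}

\begin{proof}
A curve in the boundary of $X_W$ is numerically a sum of curves coming from smaller moduli spaces. By induction on $|W|$, it is enough to test the finitely many classes $\iota_\phi^*(D+t\,q^*A)$ on irreducible curves meeting the interior. There is nothing to prove if $\iota_\phi^*D$ is nef.

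Otherwise, choose a line bundle $L$ on $X_W$ such that $\iota_\phi^*D+L$ is nef. Let $X_W\xrightarrow{h}Y'\to Y$ be the Stein factorization of $q\iota_\phi$. By Zariski's main theorem, $h$ is an isomorphism over an open set containing the image of the interior. The pullback $A'$ of $A$ to $Y'$ is ample, so $h_*(L^{-1})\otimes\mathcal O(tA')$ is globally generated for large integers $t$. Hence $t\,\iota_\phi^*q^*A-L$ has no base points in the interior, and is nonnegative on irreducible curves meeting the interior. Adding $\iota_\phi^*D+L$ finishes the proof.
\end{proof}

\begin{proposition}\label{lift}
Let $D$ be a $k$-nef class on $\M_{0,n}$, and let $N\ge2^n-1$. Then $D=\iota_\phi^*\widetilde D$ for some surjection $\phi:\{1,\dots,N\}\to\{1,\dots,n\}$ and some $S_N$-invariant $k$-nef class $\widetilde D$ on $\M_{0,N}$.
\end{proposition}

\begin{proof}
We replace the marked points, one at a time, by blocks of interchangeable points.

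\textit{Step 1.} Suppose that $V=I\sqcup U\sqcup\{p,\infty\}$ with $|I|=\ell\ge1$. Let $f$ be $S_I$-invariant, with $D_f$ $k$-nef. Let $\widetilde I\supset I$ have $2\ell+1$ elements, and put $\widetilde V=\widetilde I\sqcup U\sqcup\{\infty\}$. Let $\phi_0:\widetilde V\to V$ collapse $\widetilde I\setminus I$ to $p$. We claim that $D_f$ is the pullback by $\iota_{\phi_0}$ of an $S_{\widetilde I}$-invariant $k$-nef class.

Let $S\subset\widetilde V\setminus\infty$, and put $s=|S\cap\widetilde I|$. Define $S^\flat\subset V\setminus\infty$, up to the action of $S_I$, as follows. If $s\le\ell$, it consists of $S\cap U$ and $s$ points of $I$. If $s>\ell$, it consists of $S\cap U$, the point $p$, and $s-\ell-1$ points of $I$. Put $\tilde f(S)=\tilde f(\widetilde V\setminus S)=f(S^\flat)$. Then $\tilde f$ is $S_{\widetilde I}$-invariant, and $\iota_{\phi_0}^*D_{\tilde f}=D_f$.

Give the points of $\widetilde I$ weight $1$, and give the other points positive rational weights with sum less than $1$. No subset has exactly half of the total weight. A subset has more than half if and only if it contains a majority of $\widetilde I$. Let
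\[
q:X_{\widetilde V}\longrightarrow(\Pro^1)^{\widetilde V}\dblq\operatorname{SL}_2
\]
be the morphism to the GIT quotient with these weights \cite[\S8]{Has}. It collapses a stable curve onto the unique component all of whose branches carry less than half of the weight.

Consider a surjection $\phi$ from $\widetilde V$ with fibers $B_0,\dots,B_r$, where $\infty\in B_0$ and $4\le r+1\le k$. Suppose that some fiber contains a majority of $\widetilde I$. Then $B_1^\flat,\dots,B_r^\flat$ can be chosen pairwise disjoint, and the operation $\flat$ commutes with unions of these fibers, up to $S_I$. Together with the complement of their union, they form a partition of $V$ into $r+1$ nonempty sets. The class $\iota_\phi^*D_{\tilde f}$ is the corresponding pullback of $D_f$, so it is nef.

If no fiber contains a majority of $\widetilde I$, then $q$ keeps the moving component, and $q\iota_\phi$ is injective on the interior. By Lemma~\ref{correct}, $D_{\tilde f}+t\,q^*A$ is $k$-nef for an $S_{\widetilde I}$-invariant ample class $A$ and $t\gg0$. Finally, $q\iota_{\phi_0}$ is constant, because the fixed tail carries a majority of $\widetilde I$. So this class pulls back to $D_f$, which proves the claim.

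\textit{Step 2.} Call one of the $n$ marked points $\infty$, and let $I$ consist of one other point. Apply Step 1 to each of the remaining $n-2$ points. We obtain an $S_I$-invariant $k$-nef lift $D_f$ of $D$ to $X_{I\sqcup\infty}$, where now $|I|=\ell=2^{n-1}-1$. Note that $N\ge2\ell+1$.

Regard $I$ as a subset of $\{1,\dots,N\}$, and let $\phi_0$ collapse its complement to $\infty$. If $|S|\le\ell$, define $\tilde f$ on $S$ and on its complement to be the value of $f$ on a subset of $I$ of size $|S|$. Put $\tilde f=0$ on all other sets. Then $\tilde f$ is $S_N$-invariant, and $\iota_{\phi_0}^*D_{\tilde f}=D_f$.

Let $q$ be the reduction morphism from $\M_{0,N}$ to Hassett's space with all weights $1/\ell$ \cite[Thm.~4.1]{Has}. It collapses exactly the tails which carry at most $\ell$ marked points. In particular $q\iota_{\phi_0}$ is constant.

Let $\phi$ be a surjection with between $4$ and $k$ fibers. If one fiber has at least $N-\ell$ elements, then after a permutation all the others lie in $I$. So $\iota_\phi^*D_{\tilde f}$ is a pullback of $D_f$, and is nef. Otherwise $q$ does not collapse the moving component, and $q\iota_\phi$ is injective on the interior. Lemma~\ref{correct}, applied with an $S_N$-invariant ample class, completes the proof.
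\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Put $n=\lfloor\log_2(g+1)\rfloor$ and $k=n-c=d+3\ge4$. The proof of Theorem~\ref{thmA} gives a $k$-nef class on $\M_{0,n}$ which is not nef. By Proposition~\ref{lift}, it is the pullback of an $S_g$-invariant $k$-nef class $\widetilde D$ on $\M_{0,g}$. This class is not nef, and it is nef on all strata of dimension at most $d$.
\end{proof}

\section{Divisors on $\M_g$}\label{sec:Mg}

In this section the characteristic is not $2$. The \emph{flag map} $\M_{0,h+s}\to\M_{h,s}$ attaches a fixed pointed nodal cubic at each of $h$ marked points. We use the bridge theorem \cite[Thm.~0.3]{GKM}: a divisor on $\M_{h,s}$ is nef if it is nonnegative on all F-curves and its pullback by the flag map is nef.

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Let $k=d+3$ and $\widetilde D$ be as in the proof of part (1). After adding a small invariant ample class, we may assume that $\widetilde D$ is rational. Write $\widetilde D=D_f$ with $f(S)=b_{|S|}$, where $b_i=b_{g-i}$.

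The function $S\mapsto|S|(g-|S|)$ has degree zero on every F-curve, so it defines the zero class. Adding a large multiple of it, we may assume that $b_i\ge0$ and $b_i+b_j\ge b_{i+j}$. Choose $b_{\mathrm{irr}}\ge\max_ib_i$ and $a\ge12b_{\mathrm{irr}}$, and put
\[
L=a\lambda-b_{\mathrm{irr}}\delta_{\mathrm{irr}}-\sum_{i=1}^{\lfloor g/2\rfloor}b_i\delta_i .
\]
The pullback of $L$ by the flag map is $\widetilde D$, so $L$ is not nef.

By \cite[Thm.~2.1]{GKM}, $L$ is nonnegative on all F-curves of $\M_g$ provided that $\widetilde D$ is nonnegative on the F-curves of $\M_{0,g}$ and
\[
a-12b_{\mathrm{irr}}+b_1\ge0,\quad b_{\mathrm{irr}}\ge0,\quad b_i\ge0,\quad 2b_{\mathrm{irr}}\ge b_i,\quad b_i+b_j\ge b_{i+j}.
\]
All these conditions hold, since $k\ge 4$.

It remains to show that $L$ is nef on each closed stratum of dimension at most $d$. Such a stratum is the image of a product of spaces $\M_{h,r}$ with $3h-3+r\le d$, and so $h+r\le k$. The pullback of $L$ to the product is a sum of classes pulled back from the factors. So it is enough to consider a map $\M_{h,r}\to\M_g$ which attaches fixed connected curves $Y_1,\dots,Y_u$. Let $Y_j$ have arithmetic genus $h_j$ and be attached at $r_j$ points.

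The numerical class of the pullback of $L$ does not change when $Y_j$ moves in $\M_{h_j,r_j}$. Call a one-pointed curve a \emph{flag tail} if it is a nodal cubic, or a trivalent rational tree with nodal cubics attached. If $r_j=1$, we take $Y_j$ to be a flag tail. If $r_j\ge2$, we take it to be a rational curve through the $r_j$ attaching points, carrying one flag tail of genus $h_j$ when $h_j>0$. The map then factors as
\[
\M_{h,r}\longrightarrow\M_{h',s}\longrightarrow\M_g,\qquad h'=h+r-u,\quad s\le u,
\]
where the second arrow attaches the flag tails.

The second arrow carries F-curves to F-curves. So the pullback $L'$ of $L$ to $\M_{h',s}$ is nonnegative on F-curves. The source $\M_{0,h'+s}$ of the flag map is a point if $h'+s\le3$. Otherwise the pullback of $L'$ to it is $\iota_\phi^*\widetilde D$, for a surjection $\phi$ with $h'+s\le h+r\le k$ fibers, and this class is nef. By the bridge theorem $L'$ is nef, and hence so is its pullback to $\M_{h,r}$. Adding a small ample class to $L$ completes the proof.
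\end{proof}

\end{document}
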